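\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\let\doendproof\endproof
\renewcommand\endproof{~\hfill$\qed$\doendproof}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Spread-Sensitive Construction of the Greedy Spanner:\\ Truly Subquadratic Time up to a Sharp Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The known algorithms for the greedy $t$-spanner of $n$ points need quadratic time in the worst case, and the known faster bounds require uniformly random input. We show that low spread is enough. For every fixed $t>1$, we compute the exact greedy spanner of any planar point set of spread $\Phi$ deterministically in $\Ot(n^{3/2}\Phi^{1/2})$ time. This is $\Ot(n^{7/4})$ for dense point sets, and it is truly subquadratic whenever $\Phi\le n^{1-\varepsilon}$. In $\R^d$ the bound is $\Ot(n^{2-1/d}\Phi^{1-1/d})$.

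The algorithm rests on a rigidity property. When the greedy algorithm adds an edge $ab$, every input point near the interior of $ab$ is close to an earlier edge whose angle with $ab$ is almost exactly $\arccos(1/t)$. We prove that few pairs of points pass this test.

In the plane the range of spreads cannot be extended, unless the Orthogonal Vectors hypothesis fails. For every sufficiently large fixed $t$, a truly subquadratic algorithm for point sets of spread $O(n)$ would give one for Orthogonal Vectors.
\end{abstract}

\section{Introduction}

Let $P$ be a set of $n$ points in $\R^d$. In a \emph{Euclidean graph} on $P$, the length of an edge $ab$ is the distance $|ab|$. A path from $a$ to $b$ of length at most $t|ab|$ is a \emph{$t$-path}, and a graph that has one for every pair is a \emph{$t$-spanner}. Sparse spanners replace the complete graph in network design and in many geometric algorithms~\cite{NS}.

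The \emph{greedy spanner}~\cite{ADDJS} is obtained by going through all pairs in order of distance and adding an edge whenever a pair has no $t$-path yet. It has bounded degree and low weight, but it is expensive to compute. Bose et al.~\cite{BCFMS} compute it in $O(n^2\log n)$ time, and Alewijnse et al.~\cite{Linear} in $O(n^2\log^2 n)$ time and linear space. Approximate versions of the greedy algorithm run in $O(n\log n)$ time~\cite{GLN}, but they output a different graph.

Alewijnse, Bouts, ten Brink and Buchin~\cite{Source} obtained near-linear expected time for points drawn uniformly from a square. They asked for a subquadratic algorithm in general, and for results in higher dimensions. Bar-On and Carmi~\cite{BC} also study uniform points. The analysis in~\cite{Source} needs randomness to produce, near every point and in every direction, a pair of points whose surrounding ellipse is empty. We are not aware of any earlier truly subquadratic bound, meaning $O(n^{2-\varepsilon})$ for a constant $\varepsilon>0$, even for arbitrary $n$-point subsets of an $O(\sqrt n)\times O(\sqrt n)$ grid.

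We answer the question in terms of the \emph{spread} $\Phi$ of $P$, the ratio of its largest to its smallest distance. This is a standard measure of how realistic an input is~\cite{Erickson}. For all fixed $d\ge2$ and $t>1$, we compute the exact greedy spanner deterministically in
\[
\Ot\bigl(n^{2-1/d}\,\Phi^{1-1/d}\bigr)
\]
time, where $\Ot$ hides logarithmic factors (Theorem~\ref{thm:greedy}). This is truly subquadratic whenever $\Phi^{d-1}\le n^{1-\varepsilon}$. In the plane it covers all spreads from the smallest possible one, $\Theta(\sqrt n)$, where the time is $\Ot(n^{7/4})$, up to $n^{1-\varepsilon}$. The algorithm tolerates small clusters of arbitrarily close points. It is therefore also truly subquadratic, in every dimension, on independent points from any distributions of bounded density (Corollary~\ref{cor:density}).

We then show that linear spread is the right threshold in the plane. For every sufficiently large fixed $t$, we reduce the Orthogonal Vectors problem (OV) to computing the greedy spanner of a planar point set of spread $O(n)$ (Theorem~\ref{thm:hard}). So for such $t$, under the OV hypothesis,
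\begin{quote}
\emph{the greedy spanner of planar point sets of spread $O(n^\alpha)$ can be computed in truly subquadratic time if and only if $\alpha<1$.}
\end{quote}
The same threshold holds for testing whether a given locally sparse graph is a $t$-spanner. The OV hypothesis has traditionally been derived from the Strong Exponential Time Hypothesis~\cite{Williams}. In view of the recently announced refutations of the Exponential Time Hypothesis (see~\cite{Fischer}), we treat it as an assumption in its own right. The algorithm and the reduction are unconditional.

Our starting point is the bridging inequality of~\cite{Source}: if all shorter pairs have $t$-paths, then an edge that lies near $ab$ and is well aligned with it gives $(a,b)$ a $t$-path. An arbitrary point set need not supply such an edge. However, a point $c$ near $ab$ has its own $t$-path to $b$. If this path starts out well aligned with $ab$, its first edge bridges $(a,b)$. If it starts out badly aligned, the rest of the path has to make up for the loss, and then the rest bridges $(a,b)$. Only one angle escapes both cases, and a counting argument shows that few pairs can meet this angle at all the points between them. Visibility and angle conditions of a related kind are known for the maximum detour of a polygonal chain~\cite{EKLL}.

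To evaluate the remaining pairs we adapt known tools: the sublinear separators of greedy spanners~\cite{EK,LT} and Djidjev's trade-off for distance queries~\cite{Djidjev}. As in~\cite{BCFMS} we work in phases of doubling length, and as in~\cite{Linear} we keep local candidates in a priority queue. The reduction has one route per coordinate, as do the reductions from OV to graph diameter~\cite{RV,AVW}. Grids with graded weights have been used to steer shortest paths before, for example in~\cite{AD}. Our task is to make such a grid reproduce Euclidean distances with near-linearly many points, and to make the greedy algorithm build it.

Section~\ref{sec:block} proves the rigidity property, and Section~\ref{sec:low} bounds the number of pairs that satisfy it. Section~\ref{sec:alg} contains the algorithms and Section~\ref{sec:hard} the reduction.

\section{Blocking Points}\label{sec:block}

Fix $d\ge2$ and $t>1$. We use the real RAM with square roots, and we break ties between equally long pairs by the indices of their points. The distance in a Euclidean graph $H$ is written $\delta_H$, or $\delta$. A pair is \emph{violated} if it has no $t$-path. A violated pair is \emph{minimal} if no strictly shorter pair is violated. Thus every edge added by the greedy algorithm is a minimal violated pair of the graph built so far.

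We call $P$ \emph{$(\Phi,\kappa)$-scattered} if its diameter is at most $\Phi$ and every closed ball of radius~$1$ contains at most $\kappa$ of its points. Here $\Phi\ge1$, and $\kappa$ is a positive integer. A set of spread $\Phi$ is $(\Phi,O(1))$-scattered once its closest pair is scaled to distance~$1$. In Sections~\ref{sec:block}--\ref{sec:alg}, $P$ is $(\Phi,\kappa)$-scattered, constants may depend on $d$ and $t$, and $\Ot$ hides factors polynomial in $\kappa$ and $\log(n\Phi)$.

A graph is \emph{packed} if, for every $\ell>0$, only $O(1)$ edges with length in $[\ell,2\ell)$ have an endpoint in any given ball of radius $\ell$. A packed graph on $P$ has degree $\Ot(1)$. The following lemma is standard (compare~\cite{NS,LT}).

\begin{lemma}\label{lem:packed}
Every subgraph of the greedy spanner is packed.
\end{lemma}
\begin{proof}
Let $\eta=(t-1)/(2t)$. Suppose that two edges $pq$ and $p'q'$ have lengths in $[\ell,2\ell)$, that $p'q'$ was added later, and that $|pp'|,|qq'|\le\eta\ell$. When $p'q'$ was considered, we had $\delta(p',q')\le 2t\eta\ell+|pq|\le t|p'q'|$, a contradiction. Now split a ball of radius $3\ell$ into $O(1)$ parts of diameter at most $\eta\ell$. Any two parts are joined by at most one edge of such a length.
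\end{proof}

For the next two lemmas, let $(a,b)$ be a minimal violated pair of any Euclidean graph on $P$, and let $u=(b-a)/|ab|$. A point $x$ is \emph{inner} if $|ax|,|xb|<|ab|$. Its \emph{excess} is $e(x)=|ax|+|xb|-|ab|$.

\begin{lemma}\label{lem:rigid}
Let $p,q\in P$ be inner points such that $pq$ is the first edge of a shortest path from $p$ to $b$. Then
$\bigl|\,|pq|-t\ip{q-p}{u}\bigr|\le t\,(e(p)+e(q))$.
\end{lemma}
\begin{proof}
Let $x\in P$ be inner. By minimality, $(a,x)$ and $(x,b)$ have $t$-paths. As $(a,b)$ has none,
\[
t|ab|-t|ax|\ \le\ \delta(x,b)\ \le\ t|xb| .
\]
This interval has length $t\,e(x)$, and it also contains $t\ip{b-x}{u}=t|ab|-t\ip{x-a}{u}$. Hence $|\delta(x,b)-t\ip{b-x}{u}|\le t\,e(x)$. Apply this to $p$ and $q$, and use $|pq|=\delta(p,b)-\delta(q,b)$.
\end{proof}

We say that a directed edge $(p,q)$ is \emph{near} a point $c$ if $|cp|\le1$ and $|pq|\ge1/\kappa$. Its \emph{direction} is $(q-p)/|pq|$. In a packed graph only $\Ot(1)$ directed edges are near any point, and each is near at most $\kappa$ points of $P$. Put $w=4+2\sqrt d$ and $K=8t(w+2)^2\kappa^2$.

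\begin{lemma}\label{lem:critical}
Let $c\in P$ lie within distance $w$ of the segment $ab$, and suppose that $R=\min(|ac|,|cb|)>4w$. Then some directed edge near $c$ lies within distance $t|ab|$ of $b$ and has a length $\ell$ and a direction $v$ with
\[
|t\ip{v}{u}-1|\le K\ell/R .
\]
\end{lemma}
\begin{proof}
Let $c^*$ be the point of the segment closest to $c$. Suppose that $w\le h\le R/4$ and $|xc^*|\le h$. The projection $x^*$ of $x$ onto the line $ab$ lies on the segment, at distance at least $R-w-h\ge R/2$ from both ends. Therefore $|ax|\le|ax^*|+h^2/R$ and $|xb|\le|x^*b|+h^2/R$. It follows that $x$ is inner and $e(x)\le2h^2/R$.

Taking $h=w$ shows that $c$ is inner. So a shortest path from $c$ to $b$ has length less than $t|ab|$. Consider its initial run of edges shorter than $1/\kappa$. This run has fewer than $\kappa$ edges, since otherwise $\kappa+1$ points would lie within distance $1$ of $c$. It therefore stays within distance $1$ of $c$ and does not reach $b$. Let $(p,q)$ be the next edge. It is near $c$.

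Let $h=w+1+\ell$. Then $h\le(w+2)\kappa\ell$, so it suffices to prove the bound $8th^2/(R\ell)$. Both $p$ and $q$ lie within distance $h$ of $c^*$. If $h\le R/4$, Lemma~\ref{lem:rigid} gives $|t\ip vu-1|\le4th^2/(R\ell)$. Otherwise $8th^2/(R\ell)>2t>t+1$, and the bound is trivial.
\end{proof}

So $c$ blocks the long edges that would pass close to it, except in directions at an angle close to $\arccos(1/t)$ from an edge near $c$. Such directions do occur: in the unit grid with $t=\sqrt2$, the diagonals are exceptional at every point.

\section{Point Sets of Low Spread}\label{sec:low}

Let $H$ be a packed graph on $P$, let $1\le L\le\Phi$, and let $C$ be a cube of side $L$. The \emph{window} $P_C$ consists of the points within distance $(2t+2)L$ of $C$. Let $H_C$ be the subgraph it induces, and let $m=|P_C|$. A pair $(a,b)$ \emph{belongs to $C$} if $a\in C$ and $L\le|ab|<2L$. Every $t$-path of such a pair lies in $H_C$. If the pair is a minimal violated pair, then the edges given by Lemma~\ref{lem:critical} lie in $H_C$ too.

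\begin{theorem}\label{thm:list}
Given $H_C$, we can compute in $\Ot(mL^{d-1})$ time a list of $\Ot(mL^{d-1})$ pairs that includes every minimal violated pair of $H$ belonging to $C$.
\end{theorem}

We outline the argument before proving it. We cover the window by tubes of constant width in $O(L^{d-1})$ directions, and in each tube we list the pairs that no point between them blocks. If an unblocked pair has about $z$ points between its ends, then most of these points have an edge within $\Ot(1/z)$ of the critical angle. For a fixed point, this happens in only an $\Ot(1/z)$ fraction of the directions. Each occurrence pays for $O(z)$ pairs, so the dependence on $z$ cancels.

\begin{proof}
\emph{Placing the tubes.}
Let $\Theta$ be a set of $O(L^{d-1})$ unit vectors with pairwise distances $\Omega(1/L)$, such that every unit vector is within $1/L$ of one of them. We obtain it by normalizing a grid on the boundary of $[-1,1]^d$. For $\theta\in\Theta$, take the lines of direction $\theta$ through the points of a unit grid in $\theta^\perp$. A \emph{tube} is a cylinder of radius $w/2$ around such a line. Each point lies in $O(1)$ tubes per direction, so we can find and sort the contents of all nonempty tubes in $\Ot(mL^{d-1})$ time.

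Let $K'=K+t(w+1)\kappa$. The \emph{reach} of $c\in P_C$ in direction $\theta$ is the maximum of $4w$ and the numbers
\[
\frac{K'\ell}{|t\ip v\theta-1|}\ \in\ (0,\infty],
\]
taken over the directed edges of $H_C$ near $c$, with length $\ell$ and direction $v$. Let $c_1,c_2,\dots$ be the points of $P_C$ in a tube of direction $\theta$, sorted by $x_k=\ip{c_k}{\theta}$, and let $\rho_k$ be the reach of $c_k$. We call a pair $i<j$ \emph{blocked} if for some $k$
\[
x_i<x_k-\rho_k\qquad\text{and}\qquad x_k+\rho_k<x_j .
\]
Our list consists of the unblocked pairs of all tubes. For fixed $i$, these are the $j>i$ with $x_j\le\min\{x_k+\rho_k: x_k-\rho_k>x_i\}$. One sort and a pass of suffix minima give all these thresholds. We can then list the pairs in constant time each.

\smallskip\noindent\emph{No minimal violated pair is lost.}
Let $(a,b)$ be such a pair belonging to $C$, let $u$ be its direction, and choose $\theta\in\Theta$ with $|\theta-u|\le1/L$. The projections of $a$ and $b$ onto $\theta^\perp$ are at most $2$ apart, so some tube of direction $\theta$ contains the segment $ab$. A point $c_k$ between $a$ and $b$ in this tube is within distance $w$ of the segment. In particular $R=\min(|ac_k|,|c_kb|)\le(w+1)L$. If $R>4w$, the edge from Lemma~\ref{lem:critical} satisfies
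\[
|t\ip v\theta-1|\le K\ell/R+t/L\le K'\ell/R,
\]
where we used $\kappa\ell\ge1$. So $\rho_k\ge R$ in all cases, and $c_k$ does not block the pair.

\smallskip\noindent\emph{Unblocked pairs enclose many critical points.}
Fix an unblocked pair $i<j$ in a tube of direction $\theta$. For $i<k<j$ put $R_k=\min(x_k-x_i,\,x_j-x_k)$, so that $R_k\le\rho_k$. Only $O(\kappa)$ indices have $R_k\le4w$. For each other index, choose an edge near $c_k$ whose length $\ell_k$ and direction $v_k$ satisfy
\begin{equation}\label{eq:witness}
|t\ip{v_k}\theta-1|\le K'\ell_k/R_k .
\end{equation}
We claim that there is $Z=\Ot(1)$, $Z\ge1$, such that for every $y\ge1$ at most $Zy$ indices have $R_k\le4w$ or $R_k\le y\ell_k$. The lengths $\ell_k$ lie between $1/\kappa$ and $O(L)$, so they fall into $\Ot(1)$ classes $[\ell,2\ell)$. Within a class, the edges with $R_k\le y\ell_k$ start within distance $O(1)$ of two pieces of the axis of the tube, each of length $2y\ell$. This region is covered by $O(y\kappa^d)$ balls of radius $\ell$. Since $H$ is packed, there are $O(y\kappa^d)$ such edges. Each is chosen at most $\kappa$ times, which proves the claim.

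Call a point \emph{$z$-critical} for $\theta$ if some edge of $H_C$ near it has a direction $v$ with $|t\ip v\theta-1|\le4K'Z/z$. Suppose that $z\le j-i<2z$ and $z\ge4Z$. Apply the claim with $y=z/(4Z)$. By~\eqref{eq:witness}, at least $z-1-z/4\ge z/2$ of the points between $c_i$ and $c_j$ are $z$-critical.

\smallskip\noindent\emph{Counting.}
Fix a unit vector $v$. Since $0<1/t<1$, the band $\{\theta:|t\ip v\theta-1|\le\eta\}$ on the unit sphere has measure $O(\eta)$. As $\Theta$ is $\Omega(1/L)$-separated, the band contains $O((\eta+1/L)L^{d-1})$ vectors of $\Theta$. A tube holds $O(\kappa L)$ points, so we only need to consider $z=O(\kappa L)$. Every point is therefore $z$-critical for $\Ot(L^{d-1}/z)$ directions. Summed over all tubes, there are $\Ot(mL^{d-1}/z)$ occurrences of $z$-critical points.

An occurrence lies between the ends of at most $4z^2$ pairs with $j-i<2z$. For $z\ge4Z$, the number of unblocked pairs with $z\le j-i<2z$ is thus at most
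\[
\frac{4z^2}{z/2}\cdot\Ot(mL^{d-1}/z)=\Ot(mL^{d-1}).
\]
We sum this over the powers of two. The remaining pairs have $j-i<8Z$, and there are $\Ot(mL^{d-1})$ of those as well.
\end{proof}

\section{Algorithms}\label{sec:alg}

We need one more tool, which computes the network distances of the listed pairs. It is Djidjev's scheme~\cite{Djidjev}, with separators chosen by a random radius as in~\cite{HP,LT}. We include a proof for our setting.

\begin{lemma}\label{lem:batch}
Let $1\le r\le m$. Given $q$ pairs $(a,b)$ of points of $P_C$ with $|ab|\ge L$, we can compute their distances in $H_C$ in $\Ot(m^2r^{-1/d}+q\,r^{1-1/d})$ time.
\end{lemma}
\begin{proof}
For a cube $Q$, let $zQ$ be the concentric cube that is $z$ times as wide. Cover $P_C$ by $O(1)$ grid cubes of side $L/(4\sqrt d)$. Split a cube $Q$ into $2^d$ equal cubes as long as $3Q$ contains more than $\kappa r$ points of $P_C$. On each level $O(m/r)$ cubes are split, and no cube is split once $3Q$ has diameter at most $1$. So there are $\Ot(m/r)$ leaves, and we find them in $\Ot(m)$ time.

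Let $Q$ be a leaf of side $s$. For uniformly random $z\in[1,3]$, an edge of length $\ell$ has exactly one endpoint in $zQ$ with probability at most $\ell/s$. Only the $\Ot(r)$ edges with an endpoint in $3Q$ can be cut in this way. We bound the expected number of cut edges by length.
\begin{itemize}
\item The edges shorter than $sr^{-1/d}$ contribute $\Ot(r^{1-1/d})$.
\item A class $[\ell,2\ell)$ with $sr^{-1/d}\le\ell\le s$ has $O((s/\ell)^d)$ such edges, and contributes $O((s/\ell)^{d-1})=O(r^{1-1/d})$.
\item Each longer class has $O(1)$ such edges.
\end{itemize}
So some $z$ cuts $\Ot(r^{1-1/d})$ edges, and a sweep over $z$ finds one in $\Ot(r)$ time. Let $S_Q$ be the set of endpoints of these edges.

We run Dijkstra's algorithm in $H_C$ from every point of every $S_Q$. This takes $\Ot((m/r)\cdot r^{1-1/d}\cdot m)$ time. For a given pair $(a,b)$, let $Q$ be the leaf containing $a$. The diameter of $3Q$ is less than $L$, so $b\notin3Q$. Hence $\delta_{H_C}(a,b)=\min_{p\in S_Q}\bigl(\delta_{H_C}(a,p)+\delta_{H_C}(p,b)\bigr)$.
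\end{proof}

\begin{lemma}\label{lem:search}
Given $H_C$, we can compute in $\Ot(m^{2-1/d}L^{1-1/d})$ time a set of violated pairs of $H$ that belong to $C$, including all the minimal ones.
\end{lemma}
\begin{proof}
A pair belonging to $C$ is violated in $H$ exactly if it is violated in $H_C$. If $m<L^{d-1}$, we run Dijkstra's algorithm from every point of $P_C$. This takes $\Ot(m^2)$ time, which is within the bound. Otherwise put $r=m/L^{d-1}$. Theorem~\ref{thm:list} gives $\Ot(m^2/r)$ pairs, and Lemma~\ref{lem:batch} tests those that belong to $C$ in $\Ot(m^2r^{-1/d})$ time.
\end{proof}

We call this procedure \emph{searching} $C$. In a grid of side $L$, every point lies in $O(1)$ windows, so the window sizes sum to $O(n)$. Searching all nonempty cells of the grid therefore takes $\Ot(n^{2-1/d}L^{1-1/d})$ time.

\subsection{Testing $t$-spanners}

\begin{theorem}\label{thm:test}
Given a packed graph on a $(\Phi,\kappa)$-scattered set of $n$ points in $\R^d$, we can decide in $\Ot(n^{2-1/d}\Phi^{1-1/d})$ time whether it is a $t$-spanner.
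\end{theorem}
\begin{proof}
There are $O(\kappa n)$ pairs $(a,b)$ with $|ab|<1$, and a unit grid finds them. We test each one on the $O(\kappa)$ points within distance $t$ of $a$. Then, for every power of two $L$ with $1\le L\le\Phi$, we search all nonempty cells of a grid of side $L$. If the graph is not a $t$-spanner, it has a minimal violated pair, and we find that pair.
\end{proof}

\subsection{Greedy Spanner}

\begin{theorem}\label{thm:greedy}
Fix $d\ge2$ and $t>1$. The greedy $t$-spanner of a $(\Phi,\kappa)$-scattered set of $n$ points in $\R^d$ can be computed deterministically in time
\[
n^{2-1/d}\,\Phi^{1-1/d}\,(\kappa\log(n\Phi))^{O(1)} .
\]
In particular, the bound holds with $\kappa=O(1)$ for every set of spread $\Phi$.
\end{theorem}
\begin{proof}
We first run the greedy algorithm on the pairs shorter than $1$, testing them as in Theorem~\ref{thm:test}. This takes $\Ot(n)$ time. Let $H$ be the current graph. For $L=1,2,4,\dots$ up to $\Phi$, we run the following phase on a grid of side $L$.
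\begin{enumerate}
\item Search every nonempty cell. For each cell whose search returns a pair, store its earliest returned pair in a priority queue.
\item While the queue is not empty, add its earliest pair to $H$. Then search again every nonempty cell whose window contains both endpoints, and replace the entries of these cells.
\end{enumerate}
Here `earliest' refers to the order in which the greedy algorithm considers pairs.

We show by induction that $H$ always consists of an initial part of the sequence of greedy edges, and that it contains all greedy edges shorter than $L$ when phase $L$ starts. The next greedy edge is the earliest violated pair of $H$, so it is minimal. A search depends only on $H_C$, and we repeat it whenever $H_C$ changes. Hence every pair in the queue is currently violated. If the next greedy edge is shorter than $2L$, it belongs to some cell and is returned by the search of that cell. It is then the earliest pair in the queue. If it is not shorter than $2L$, or does not exist, the queue is empty and the phase ends.

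By Lemma~\ref{lem:packed}, $H$ is packed at all times, and only $O(1)$ edges are added inside any window during a phase. So each cell is searched $O(1)$ times, and phase $L$ takes $\Ot(n^{2-1/d}L^{1-1/d})$ time. Summing over $L$ proves the theorem.
\end{proof}

\subsection{Distributions of Bounded Density}

A random planar point set typically has linear spread because of a few close pairs, but it is well scattered. This gives a bound in the smoothed model in which an adversary picks a bounded density for each point (compare~\cite{BV}).

\begin{corollary}\label{cor:density}
Let $n$ points be drawn independently from $[0,1]^d$, each from its own distribution of density at most a given number $\phi$. Their greedy $t$-spanner can be computed in $n^{2-1/d^2}\phi^{(d-1)/d^2}\log^{O(1)}(n\phi)$ expected time.
\end{corollary}
\begin{proof}
Scale the cube by $(n\phi)^{1/d}$, and let $\kappa_0$ be the largest number of points in a cell of the unit grid. The expected number $\nu_Q$ of points in a cell $Q$ is at most $1$. Hence $\Pr[\kappa_0\ge k]\le\sum_Q\nu_Q^k/k!\le n/k!$, and every fixed moment of $\kappa_0$ is polylogarithmic in $n$. Compute $\kappa_0$, and apply Theorem~\ref{thm:greedy} with $\kappa=3^d\kappa_0$ and $\Phi=\sqrt d\,(n\phi)^{1/d}$.
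\end{proof}

\section{Point Sets of Linear Spread}\label{sec:hard}

An instance of OV consists of vectors $U_1,\dots,U_N$ and $V_1,\dots,V_N$ in $\{0,1\}^D$. It asks whether $\ip{U_i}{V_j}=0$ for some $i$ and $j$. The \emph{OV hypothesis} states that for no $\varepsilon>0$ can this be decided in $N^{2-\varepsilon}D^{O(1)}$ time. Our reduction runs on both the word RAM and the real RAM, and the hypothesis is to be read in the model of the spanner algorithm.

\begin{theorem}\label{thm:hard}
There is a constant $t_0$ such that the following holds for every fixed rational $t\ge t_0$. From an instance of OV we can construct, in $n\log^{O(1)}n$ time, a set $P$ of $n=O(ND^3\log N)$ points in the plane and a packed graph $G$ on $P$ such that:
\begin{enumerate}
\item $P$ has spread $O(n)$, and its coordinates are integers of $O(\log n)$ bits;
\item if there is no orthogonal pair, then $G$ is the greedy $t$-spanner of $P$;
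\item if there is an orthogonal pair, then $G$ is not a $t$-spanner.
\end{enumerate}
\end{theorem}

Comparing $G$ with the greedy spanner decides the instance, and so does testing whether $G$ is a $t$-spanner. Under the OV hypothesis, neither Theorem~\ref{thm:test} nor Theorem~\ref{thm:greedy} can therefore be improved to truly subquadratic time at spread $O(n)$.

Here is an overview. Two rows of \emph{terminals} $a_i$ and $b_j$ face each other across an empty gap. They are connected from behind by a long lattice, which is bent into a loop. The lattice contains $D$ interleaved networks, one per coordinate, which cross without meeting. Each network joins every $a_i$ to every $b_j$ by a path slightly shorter than $t|a_ib_j|$. Using network $k$ costs a small toll unless $U_i[k]=V_j[k]=1$, and this toll makes the path too long.

Since the spread is linear, the gap cannot be much wider than the rows are long. So $t|a_ib_j|$ is a noticeably nonlinear function of $j-i$, and the networks must reproduce it. We let a path make a sequence of up or down choices with graded prices, so that the cheapest way to rise by a given amount traces out this function. The lattice becomes coarser away from the terminals, which keeps the number of points near-linear.

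The rest of the section gives the full proof. We first choose a small absolute constant $\gamma>0$. Then $t$ is large in terms of $\gamma$, and $N$ is large in terms of both. Until Section~\ref{sec:size}, the constants in $O(\cdot)$ and $\Omega(\cdot)$ are independent of $\gamma$ and $t$. By padding we assume that $D\ge3$ is odd, and we index coordinates by residues modulo $D$.

\subsection{The Skeleton}

Let $S$ be the smallest power of two with $S^2\ge N$, and let $Y=100DS^2$. The \emph{skeleton} is a graph in a strip $[0,X]\times[-Y,Y]$. Vertical lines cut the strip into \emph{slabs}, whose \emph{scales} from left to right are
\[
1,\ 1,2,4,\dots,S/2,\ S,\ S/2,\dots,4,2,1,\ 1 .
\]
The two \emph{end slabs} have width $4D$. Every other slab of scale $s$ has $12s$ \emph{active stages}, each of width $W_s=2Ds$. In the middle slab these are followed by an even number of \emph{idle stages} of width $W_S$. Let $T$ and $I$ be the total widths of the active and the idle stages. Then $X=8D+T+I$ and $24DS^2\le T\le40DS^2$. We choose $I$ below.

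In a slab of scale $s$, measure $x$ from its left boundary and draw the lines $y\pm x\in2s\Z$. The vertices are the points of $s\Z^2$ on these lines. The slab thus splits into \emph{columns} of width $s$, and every edge crosses one column and rises by $\pm s$. On the two boundaries of the slab, the vertices have heights in $2s\Z$. We identify coinciding vertices of adjacent slabs. The terminals are $a_i=(0,y_i)$ and $b_i=(X,y_i)$, where $y_i=12Di$ and $1\le i\le N$.

Outside the end slabs, the lines $y\pm x\in4s\Z$ are \emph{live}. On a stage boundary, the two lines through a vertex are either both live or both not. On a boundary of the slab, they are live exactly if $4s$ divides $y$. A vertex on two live lines is an \emph{overpass} if $|y|<Y$ and it is not on a stage boundary. All other vertices are \emph{ordinary}. The four lattice cells around an overpass lie in its slab, and their other eight vertices are ordinary. We call the boundary of their union the \emph{ring} of the overpass. A \emph{route} is a walk that goes straight through every overpass it meets.

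We now prescribe lengths for the edges. Put
\[
\Lambda=\frac{\gamma^2}{D\log N},\qquad L=\frac{tT}{\Lambda},\qquad g(z)=t\sqrt{L^2+z^2}.
\]
On $[-T,T]$ we have $|g'|<\Lambda$ and $0<g''\le\Lambda/T$. Every stage gets a \emph{slope} $\mu$. In a slab with $k$ active stages, the $r$-th of them has slope $g'(T\xi_r)$, where $\xi_r=(2r-1-k)/k$. The idle stages have slopes $\Lambda$ and $-\Lambda$ alternately. The length of an edge of scale $s$ is $\beta s$, for a number $\beta$ fixed below, plus the following terms.
\begin{itemize}
\item In a stage of slope $\mu$, we add $\mu s$ if the edge goes up from left to right, and $-\mu s$ otherwise.
\item In a stage, we add a \emph{penalty} $\gamma s$ if the edge is not on a live line or has an endpoint with $|y|=Y$.
\item In the last column of the left end slab, we add a \emph{toll} $\gamma$ if the height $y$ of the right endpoint satisfies $|y-y_i|\le4D$ and $U_i[y\bmod D]=0$ for some $i$. The first column of the right end slab is treated symmetrically, using the $V_j$.
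\end{itemize}
The ranges $|y-y_i|\le4D$ are disjoint. Finally, let
\begin{equation}\label{eq:beta}
\beta=\bigl(g(T)+\Lambda I-\gamma/2\bigr)/X .
\end{equation}
For $I=0$ we have $\beta>2$, and $\beta$ decreases to $\Lambda$ as $I$ grows. Adding two idle stages changes $\beta$ by a factor $1-O(1/S)$. So we can choose $I$ such that $\sqrt2+\gamma\le\beta\le\sqrt2+2\gamma$. Then $tL/2\le X\le tL$, and every edge of scale $s$ has a prescribed length between $(\sqrt2+\gamma/2)s$ and $(\sqrt2+4\gamma)s$.

\subsection{Routes between Terminals}

\begin{lemma}\label{lem:routes}
Let $\Delta=y_j-y_i$. If $\ip{U_i}{V_j}\ne0$, some route from $a_i$ to $b_j$ has length at most $g(\Delta)-\gamma/4$. Otherwise every such route has length at least $g(\Delta)+\gamma/4$.
\end{lemma}
\begin{proof}
Note that $|\Delta|\le T/2$. Let $\lambda=g'(\Delta)$. The \emph{reduced length} of a step along an edge is its length minus $\lambda$ times its rise. It is at least $(\beta-2\Lambda)s\ge s$. The length of a route from $a_i$ to $b_j$ equals its reduced length plus $\lambda\Delta$. Crossing a stage of width $W$ and slope $\mu$ from left to right along a straight line without penalty has reduced length $\beta W\pm W(\mu-\lambda)$. We will compare all routes with
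\[
B=\beta X+\lambda\Delta-\sum_{\text{stages}}W|\mu-\lambda| .
\]

\noindent\emph{The value of $B$.}
Let $\psi(\xi)=|g'(T\xi)-\lambda|$ on $[-1,1]$. Its derivative is $\pm Tg''(T\xi)$, with one change of sign. Since $g''$ is unimodal, $\psi'$ has total variation at most $4\Lambda$. So the midpoint rule with $k$ intervals integrates $\psi$ with error $O(\Lambda/k^2)$. The $k=12s$ active stages of a slab therefore contribute
\[
W_s\sum_{r=1}^k\psi(\xi_r)=\frac{kW_s}2\int_{-1}^1\psi\ +\ O(D\Lambda)
\]
to the sum. As $g$ is even and convex, splitting the integral at $\Delta/T$ gives $\int_{-1}^1\psi=\frac2T(\lambda\Delta-g(\Delta)+g(T))$. The numbers $kW_s$ add up to $T$, there are $O(\log N)$ slabs, and the idle stages contribute exactly $\Lambda I$. By~\eqref{eq:beta},
\begin{equation}\label{eq:B}
B=g(\Delta)-\gamma/2+O(\gamma^2).
\end{equation}

\noindent\emph{Orthogonal vectors.}
A route from $a_i$ to $b_j$ makes at least one step in every column. Call a stage or end slab \emph{regular} if the route makes exactly one step in each of its columns and pays no penalty there. In a regular stage, the route moves from left to right on live lines. It cannot turn inside the stage, since the turn would be at an overpass. So its reduced length there is at least $\beta W-W|\mu-\lambda|$, and its height changes by $\pm W$, a multiple of $D$. In an irregular stage, its reduced length is at least
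\[
2D(\beta-2\Lambda)s+\gamma s\ \ge\ \beta W+0.9\gamma .
\]
In an end slab, its reduced length is at least $4D(\beta-\Lambda)$ plus its tolls, plus $1$ if the slab is irregular.

If all stages and both end slabs are regular, the route leaves the left end slab and enters the right one at heights that are congruent modulo $D$. These heights are within $4D$ of $y_i$ and of $y_j$, respectively. As $U_i$ and $V_j$ are orthogonal, the route pays a toll. In all cases its length is at least $B-8D\Lambda+0.9\gamma$, which by~\eqref{eq:B} is at least $g(\Delta)+\gamma/4$.

\smallskip\noindent\emph{Non-orthogonal vectors.}
Since $D$ is odd, there is $z\in\{0,4,\dots,4(D-1)\}$ with $U_i[z\bmod D]=V_j[z\bmod D]=1$. We cross the left end slab from $a_i$ to height $y_i+z$, and the right one from height $y_j+z$ to $b_j$. This costs $8D\beta$ and no toll, and the stages must supply a total rise of $\Delta$.

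We cross every stage along a live line. The \emph{preferred} direction is up if $\mu<\lambda$ and down otherwise, and it has reduced length $\beta W-W|\mu-\lambda|$. With the preferred directions, the idle stages cancel in pairs, and a slab of scale $s$ with $k$ active stages has net rise $kW_s\Delta/T+O(W_s)$. Reversing the direction in one stage is a \emph{flip}. It changes the rise by $2W_s$ and adds $2W_s|\mu-\lambda|$ to the reduced length. We will only flip active stages with $|\xi_r-\Delta/T|=O(1/k)$, so each flip costs $O(W_s\Lambda/k)=O(D\Lambda)$.

Go through the slabs of scales $s=1,2,\dots,S/2$ on the left. By induction, we enter the slab of scale $s$ at a height divisible by $4s$, hence on live lines. The preferred directions lead to another height divisible by $4s$. If that height is not divisible by $8s$, we make one flip. This repairs it, since $2W_s=4Ds$ is an odd multiple of $4s$. We treat the slabs on the right in the same way, working backwards from $b_j$.

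The two heights reached at the boundaries of the middle slab are divisible by $4S$ and congruent modulo $D$. So the rise still required is a multiple of $2W_S$, and so is the preferred rise of the middle slab. The two differ by $O(\sum_sW_s)=O(W_S)$. Hence $O(1)$ flips complete the route. There are enough active stages on either side of $\Delta/T$ for this, because $|\Delta/T|\le1/2$.

All heights on this route are at most $12DN+4D+T+W_S<Y$ in absolute value, so it pays no penalty. It has $O(\log N)$ flips, and its length is $B+O(\gamma^2)\le g(\Delta)-\gamma/4$.
\end{proof}

\subsection{Drawing the Skeleton}

Let $\Gamma$ be a closed convex curve of length $X+L$ made of two segments and two half circles, all four equally long. Parametrize it by arc length modulo $X+L$, so that $\Gamma([-L,0])$ is centered on one of the segments. Choose coordinates in which $\Gamma(x)=(x,0)$ on that segment, and let $\nu$ be the continuous unit normal that equals $(0,1)$ there. We map the strip to the plane by
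\[
F(x,y)=\Gamma(x')+y\,\nu(x'),\qquad\text{where}\quad x'=x+\Bigl(1-\frac{2x}X\Bigr)\gamma^2\min_i|y-y_i| .
\]
The shift from $x$ to $x'$ makes the terminals stick out slightly into the gap. They are mapped to $a_i=(0,y_i)$ and $b_j=(-L,y_j)$, so $t|a_ib_j|=g(y_j-y_i)$.

Let $d^\circ$ be the distance on the strip when $x$ is taken modulo $X+L$. The shift $x'-x$ is $O(\gamma^2)$-Lipschitz for $d^\circ$, the curvature of $\Gamma$ is $O(1/X)$, and $Y/X=O(\gamma^2)$. Hence $F$ preserves $d^\circ$ up to an absolute constant factor, and it preserves distances below $10S$ up to a factor $1+O(\gamma^2)$. We build $P$ and $G$ in three steps.
\begin{enumerate}
\item For each ordinary vertex $v$, place a point at $F(v)$. For an overpass $o$ of scale $s$, place no point at $F(o)$. Instead place four \emph{tips} at distance $4.1s/t$ from $F(o)$, on the segments towards the images of its neighbors. Join each tip to the opposite one by an edge, called a \emph{link}. The two links cross.
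\item Draw every skeleton edge as an \emph{arc} between the points placed for its two ends. The arc consists of two equal segments. Choose their length so that the arc, together with half of the link if it ends at a tip, has the prescribed length.
\item Subdivide each segment of each arc into $\lceil10t\rceil$ equal edges.
\end{enumerate}
In step 2, the required length exceeds the distance between the ends by $\Theta(\gamma s)$. So the arc exists, and its segments make an angle $O(\sqrt\gamma)$ with its chord. The edges made in step 3 have lengths between $s/(20t)$ and $s/(10t)$. Shortest paths between terminals in $G$ correspond to shortest routes and have the same lengths. By Lemma~\ref{lem:routes}, $G$ is not a $t$-spanner if there is an orthogonal pair.

For every $p\in P$, fix an arc containing it. If that arc has scale $s$, also fix a point $p^\circ$ of its skeleton edge such that $F(p^\circ)$ is within $O(\sqrt\gamma\,s)$ of $p$.

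\begin{lemma}\label{lem:disjoint}
Suppose that the skeleton edges of $p$ and $q$ are disjoint, and let $s$ be the larger of their scales. Then $d^\circ(p^\circ,q^\circ)=\Omega(s)$ and $|pq|=\Omega(d^\circ(p^\circ,q^\circ))$. Moreover, $G$ has a path from $p$ to $q$ that uses no link and has length $O(|p^\circ q^\circ|)$, where $|p^\circ q^\circ|$ is measured in the flat strip.
\end{lemma}
\begin{proof}
If the two edges lie in the same slab or in adjacent slabs, they are disjoint unions of edges of one lattice of scale at least $s/2$. Otherwise a slab of width at least $s$ lies between them. The gap has width $L\ge s$ too. This proves the first bound. The second follows from the distortion of $F$, since the errors $O(\sqrt\gamma\,s)$ are small compared with $d^\circ(p^\circ,q^\circ)$.

For the path, zigzag vertically in the slab of $p^\circ$ to the height of $q^\circ$. Then zigzag horizontally towards $q^\circ$, keeping within a constant number of lattice cells of that height. Passing to the next slab costs a constant times the local scale. This is $O(s)$ for the first and last slabs, and it is bounded by a constant times the width for the slabs that we cross completely. So the walk has length $O(|p^\circ q^\circ|+s)=O(|p^\circ q^\circ|)$. Going around each overpass on its ring loses another constant factor.
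\end{proof}

\subsection{The Greedy Spanner of the Drawing}

\begin{lemma}\label{lem:isgreedy}
If there is no orthogonal pair, then $G$ is the greedy $t$-spanner of $P$.
\end{lemma}
\begin{proof}
It suffices to prove two properties.
\begin{enumerate}
\item[(A)] Every edge $pq$ of $G$ satisfies $\delta_{G-pq}(p,q)>t|pq|$.
\item[(B)] Every non-adjacent pair $(p,q)$ has a $t$-path in $G$ whose edges are all shorter than $|pq|$.
\end{enumerate}
Indeed, suppose that the greedy algorithm has agreed with $G$ on all pairs before $(p,q)$. If $pq$ is an edge of $G$, the algorithm adds it by (A). If not, it rejects it by (B).

\smallskip\noindent\emph{Property (A).}
A cycle through an edge of an arc of scale $s$ contains the whole arc, which is longer than $s$. The edge has length at most $s/(10t)$, so (A) holds for it. Now consider a link of scale $s$, whose length is at most $8.2s/t$. Any other path between its tips follows their two arcs out to the ring. In between, it joins the midpoints of two opposite sides of the ring. To do so it must meet the other lattice line through the overpass, on or outside the ring. It moves only in the two lattice directions, and no prescribed length is less than the length of the edge in the strip. So this part has length at least $4\sqrt2s$. The whole path has length at least $6\sqrt2s-8.2s/t>8.4s$, which proves (A).

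\smallskip\noindent\emph{Property (B).} We distinguish four cases, according to the arcs of $p$ and $q$.

\smallskip\noindent
\emph{Case 1: the arcs are equal, are opposite at an overpass, or share an ordinary vertex.}
Take the path along these arcs. In the first two situations it has at least two edges, and their directions agree up to $O(\sqrt\gamma)$. So each of them is shorter than $|pq|$. The same holds if $p$ or $q$ is the shared vertex. Otherwise the path consists of two nearly straight parts that meet at a vertex $v$, at an angle of at least $\pi/2-O(\sqrt\gamma)$. Its edge lengths differ by a factor of at most $4$. If $\ell$ is the largest one, then
\[
|pq|^2\ge(1-O(\sqrt\gamma))(|pv|^2+|vq|^2)\ge(1-O(\sqrt\gamma))\tfrac{17}{16}\ell^2>\ell^2 .
\]
In all these situations the path has length at most $2|pq|$.

\smallskip\noindent
\emph{Case 2: the arcs are perpendicular at an overpass of scale $s$.}
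Follow both arcs outwards and join them by two arcs of the ring. This path has length at most $4(\sqrt2+4\gamma)s<5.7s$. On the other hand, $t|pq|\ge(1-O(\sqrt\gamma))\,4.1\sqrt2\,s>5.75s$. The edges of the path have length at most $s/(10t)<|pq|$.

\smallskip\noindent
\emph{Case 3: the skeleton edges are disjoint, and $d^\circ(p^\circ,q^\circ)$ equals $|p^\circ q^\circ|$ or is at least $X/100$.}
Then $|p^\circ q^\circ|=O(d^\circ(p^\circ,q^\circ))$. Lemma~\ref{lem:disjoint} gives a path without links of length $O(|pq|)$, which is at most $t|pq|/2$ for large $t$. Let $s$ be as in that lemma. To reach a scale $s'>2s$, the path must cross a whole slab of scale $s'/2$, whose width exceeds $s'$. So all scales on the path are at most $\max(2s,t|pq|)$. Its edges thus have length at most $\max(s/(5t),|pq|/10)$. This is less than $|pq|$, since $|pq|=\Omega(s)$ and $t$ is large.

\smallskip\noindent
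\emph{Case 4: all other pairs.}
Now $p$ and $q$ lie on opposite sides of the gap. Say $p^\circ$ is within $X/100$ of the left end of the strip and $q^\circ$ is within $X/100$ of the right end. Both regions are mapped along the straight part of $\Gamma$, because $L\le2X/t$.

Write $x(\cdot)$ for the first coordinate in the plane. Let $v$ be the image of the left endpoint of the skeleton edge of $p$, and let $a$ be the left terminal closest to $v$ in height. By the definition of $F$, their difference in height is at most $2x(v)/\gamma^2$, so $|va|\le3x(v)/\gamma^2$. The direction from $v$ to $p$ is nearly diagonal, so $x(p)\ge x(v)+|vp|/2$. Hence $x(p)\ge\gamma^2|pa|/3$. Choose a right terminal $b$ for $q$ in the same way.

Let $u$ be the unit vector from $b$ to $a$. Its first coordinate is at least $1/2$, and its second is at most $T/L\le\gamma^2/t$ in absolute value. So $\ip{p-a}u\ge\gamma^2|pa|/7$, and likewise $\ip{b-q}u\ge\gamma^2|qb|/7$. Therefore
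\[
t|pq|\ \ge\ t\ip{p-q}{u}\ \ge\ t|ab|+\frac{t\gamma^2}7\bigl(|pa|+|qb|\bigr).
\]
By Lemma~\ref{lem:routes}, $\delta_G(a,b)\le t|ab|-\gamma/4$. The arcs at terminals meet no overpass, so Cases 1 and 3 give $\delta_G(p,a)=O(|pa|)$ and $\delta_G(b,q)=O(|qb|)$, with absolute constants. Once $t\gamma^2$ is large enough, we get $\delta_G(p,q)\le t|pq|-\gamma/4$. Finally, every edge of $G$ is shorter than $S<L\le|pq|$.
\end{proof}

\subsection{Size and Precision}\label{sec:size}

From here on, constants may depend on $\gamma$ and $t$. A slab of scale $s$ and width $z$ has $\Theta(zY/s^2)$ skeleton edges, and each yields $O(1)$ points. This is $\Theta(DX)$ for the middle slab and $O(D^2N)$ for each of the $O(\log N)$ others. Since $X=\Theta(ND^2\log N)$, we get $n=\Theta(DX)=\Theta(ND^3\log N)$. The diameter of $P$ is $O(X)$, and by the distance estimates above its smallest distance is $\Omega(1)$. So the spread is $O(n)$.

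An edge of $G$ of length $\Theta(\ell)$ comes from the skeleton at scale $\Theta(\ell)$. Only $O(1)$ arcs of such scales meet a ball of radius $\ell$, so $G$ is packed.

The comparisons required for (A), for (B), and for the violated pair in the orthogonal case all hold with additive slack $\Omega(1)$. Moving each point by $O(n^{-2})$ changes the length of any simple path by $O(1/n)$. So it suffices to compute each coordinate to within $n^{-2}$, which takes polylogarithmic time per point. After rounding and scaling, the coordinates are integers of $O(\log n)$ bits. This completes the proof of Theorem~\ref{thm:hard}.\hfill$\qed$

\section{Conclusion}

The exact greedy spanner can be computed in truly subquadratic time on every point set in $\R^d$ of spread at most $n^{1/(d-1)-\varepsilon}$. The reason is that a new greedy edge can pass close to another point only at a critical angle, and few pairs can do so all along their length. In the plane, and for large $t$, the OV hypothesis rules out such a running time as soon as the spread is linear.

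Several questions remain. First, we have located the threshold but not the best exponent below it. For planar sets of spread $n^\alpha$ our exponent is $(3+\alpha)/2$, and we do not know whether dense sets allow the near-linear time that~\cite{Source} achieves for uniform points. Second, our reduction needs a large constant $t$, and it does not show that $n^{1/(d-1)}$ is the threshold for $d\ge3$. Third, we have not implemented the algorithm. The test of Lemma~\ref{lem:critical} needs no shortest path computation, so it may be worth combining with the path-hyperbolas of~\cite{Source} in practice.

\end{document}
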